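\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\def\RP{\mathbb{R}P}
\def\CP{\mathbb{C}P}
\def\Uc{\mathcal{U}}
\def\d{\partial}

\begin{document}

\title[A formula for planarizations]{A formula for planarizations and a short
proof of Timorin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Timorin proved that a sufficiently smooth map taking line intervals to plane
curves in $\RP^3$ is, on some open set, trivial, co-trivial, or rational of
degree at most three.
We deduce this, for maps of class $C^2$, from one explicit formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
In 2011, Timorin \cite{T} studied the maps from the plane to space under which
straight lines become plane curves.
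We use his terminology.
Throughout, open sets and intervals are nonempty, and intervals are open.

Let $U\subset\RP^2$ be open.
A map $F:U\to\RP^3$ is a {\em planarization} if there is an open set $\Uc$ of
lines meeting $U$ such that $F(U\cap L)$ lies in a plane for each $L\in\Uc$.
The problem is to find these maps, up to restriction to a smaller open set.
As in \cite[Section 2]{T} and \cite{PT}, they are assumed to be sufficiently
smooth; two continuous derivatives will be enough for us.

The holomorphic version of the problem was treated earlier by Faran \cite{Fa},
who used dual maps and moving frames (see the accounts in \cite[Section 7]{L}
and \cite{R}).
Starting from the theorem of \cite{T}, Petrushchenko and Timorin \cite{PT}
obtained a list of real normal forms.

\subsection{Examples of planarizations}
Given affine coordinates $(u,v)$, we write $L_{p,q}$ for the line $v=pu+q$.

{\em Trivial and co-trivial planarizations.}
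We call $F$ {\em trivial} if a single plane contains $F(U)$.
We call it {\em co-trivial} if, for an open set of lines $L$ meeting $U$, the
planes containing $F(U\cap L)$ can be chosen to have a point in common.
Trivial planarizations are co-trivial.

{\em A cubic planarization} (cf.\ \cite{Fa}).
The map $[1:uv:u^3:v^3]$ sends $L_{p,q}$ to the plane with coefficients
$(q^3,3pq,p^3,-1)$.
For generic $(p,q)$, the image spans this plane, so the map is not co-trivial.

{\em A discontinuous planarization.}
Let $\delta$ be a nonzero derivation of the field $\R$.
The map $[1:u:\delta u:\delta v]$ sends $L_{p,q}$ to the plane with
coefficients $(\delta q,\delta p,p,-1)$.
The graph of $\delta$ is dense in $\R^2$.
Hence the image of every interval of $L_{p,q}$ spans this plane, and the planes
of an open set of lines have no common point.
On no open set is this map co-trivial or continuous, so the theorem below
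does need a regularity assumption.

\subsection{Main result}
We give a short proof of \cite[Theorem 1.1]{T}:

\begin{thm}[Timorin]
\label{t:main}
  Every planarization $F:U\to\RP^3$ of class $C^2$ has a restriction to an
  open set $U'\subset U$ that is
\begin{itemize}
  \item trivial, or
  \item co-trivial, or
  \item rational of degree at most $3$.
\end{itemize}
\end{thm}

From \cite{T} we take the observation that the osculating plane of the image
of a line is cubic in the slope of the line, the idea of using this
observation twice, the resulting three cases, and the computation of the
degree on a generic line.
In \cite{T}, the observation gives rationality on each line separately.
An interpolation theorem \cite[Proposition 2.2]{T} then passes from lines to
the plane, and $F$ is identified with its double dual.
The two degenerate cases rest on a local form of the M\"obius theorem on
collineations, quoted there without proof.

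Our proof needs neither the interpolation theorem nor the M\"obius theorem.
We compute the osculating plane for $L_{p,q}$ at the point where this line
crosses the fixed axis $u=0$.
The result is a polynomial in $p$, and it remains one under differentiation.
Repeating the construction gives
$$
F(u,pu+q)=[H(u,p,q)],
$$
where $H$ is a polynomial in $u$ and $p$ {\em jointly}, at most cubic in $u$.
Fixing $q$ shows that $F$ is rational, and fixing $p$ and $q$ bounds its degree.
In the degenerate cases, we only check that a tangent space is constant.

Differentiating an incidence relation and solving the resulting linear
equations is a familiar device in CR geometry.
It goes back to the reflection principle of Lewy and Pinchuk, and it underlies
the rationality and degree theorems for maps of spheres \cite{Fo,Me}.
Iterating it from a fixed base point is the idea of the method of Segre sets
\cite{BER}.
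Our formula is an elementary real counterpart of these arguments.

\paragraph{\em Organization of the paper.}
Section 2 contains the whole proof.
It uses none of the results just cited.

\section{Planarizations}

We write $[a]$ for the point of $\RP^3$ given by a nonzero vector $a\in\R^4$.
The cross product of three vectors in $\R^4$ is defined by
$(a\times b\times c)\cdot x=\det(a,b,c,x)$.
It vanishes if $a$, $b$, $c$ are linearly dependent, and spans their orthogonal
complement otherwise.
For a $C^2$ map $\Phi$ from an open subset of $\R^2$ to $\R^4$ and a real
number $t$, set
$$
W_t\Phi=\Phi\times D_t\Phi\times D_t^2\Phi,\qquad D_t=\d_1+t\,\d_2 .
$$
We will use two properties of this expression.
\begin{enumerate}
\item[(A)] It is a polynomial in $t$ of degree at most $0+1+2=3$.
\item[(B)] If $\Phi$ is orthogonal to a fixed vector $c\ne 0$ along a line
interval of slope $t$, then $W_t\Phi$ is a multiple of $c$ at each point of
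this interval.
\end{enumerate}
For (B), differentiate $c\cdot\Phi=0$ along the interval: the vector $c$ is
orthogonal to all three factors.

\begin{lem}
\label{l:flat}
  Suppose that $\Phi$ has no zeros, and that $W_t\Phi\equiv 0$ for all $t$ in
  some interval.
  Then, on some open set, $\Phi$ is orthogonal to a fixed nonzero vector.
\end{lem}

\begin{proof}
Let $T$ be the span of $\Phi$, $\d_1\Phi$, $\d_2\Phi$.
Pass to a small disk around a point where $r=\dim T$ is maximal.
On this disk, $T$ has a basis $e_1=\Phi,\dots,e_r$ selected from these three
vector functions.

The partial derivatives of each $e_i$ lie in $T$.
For $r=1$, this holds by the definition of $T$.
For $r\ge 2$, at any given point, $D_t\Phi$ is a multiple of $\Phi$ for at most
one $t$.
For all other $t$ in our interval, the equality $W_t\Phi=0$ gives
$$
\d_1^2\Phi+2t\,\d_1\d_2\Phi+t^2\d_2^2\Phi=D_t^2\Phi\in T,
$$
so all second derivatives of $\Phi$ lie in $T$, as required.

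Hence the partial derivatives of $w=e_1\wedge\dots\wedge e_r$ are multiples of
$w$.
Thus $w/|w|$ is constant, and $T$ is a fixed subspace of dimension at most three.
\end{proof}

\begin{prop}
\label{p:planes}
  Let $F:U\to\RP^3$ be a $C^2$ planarization that is not trivial on any open
  set.
  Then there are affine coordinates $(u,v)$, a local lift $f$ of $F$ to
  $\R^4\setminus\{0\}$, an interval $I$, an open rectangle $R\subset\R^2$, and
  a map
  $$
  G:R\to\R^4\setminus\{0\},\qquad G(p,q)=\sum_{k=0}^3p^kg_k(q),\quad g_k\in C^2,
  $$
  such that, for all $u\in I$ and $(p,q)\in R$, the vector $f(u,pu+q)$ is
  defined, and
  \begin{equation}
  \label{e:inc}
  G(p,q)\cdot f(u,pu+q)=0.
  \end{equation}
\end{prop}

\begin{proof}
Choose coordinates so that the origin is in $U$ and $L_{0,0}\in\Uc$.
Let $f$ be a $C^2$ lift of $F$ near the origin.
By Lemma \ref{l:flat}, we have $W_tf(a)\ne 0$ for some $a$ and $t$ arbitrarily
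close to zero.
The line of slope $t$ through $a$ then belongs to $\Uc$.
After a translation and a shear, we may assume that $a=0$ and $t=0$.

Take an interval $I\ni 0$ so small that, for $u,p,q\in I$, the vector
$f(u,pu+q)$ is defined, $L_{p,q}\in\Uc$, and
$$
G(p,q):=W_pf(0,q)\ne 0.
$$
By (A), this is a polynomial in $p$ of degree at most three.
By (B), it is normal to a plane containing $F(U\cap L_{p,q})$, which gives
\eqref{e:inc}.
If $F$ is of class $C^4$, then the $g_k$ are of class $C^2$, and we are done.

If $F$ is only $C^2$, we choose the $g_k$ anew.
For each $q\in I$, regard \eqref{e:inc} as a homogeneous linear system for
$(g_0,\dots,g_3)\in\R^{16}$, with one equation for each $(u,p)\in I^2$.
Its coefficients are $C^2$ functions of $q$, and we have just seen that its
rank is always less than $16$.
Take a minor of the largest size that does not vanish identically, and an
interval $J\subset I$ on which it has no zeros.
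Set the unknowns outside this minor equal to $1$.
Cramer's rule gives a nonzero $C^2$ solution on $J$, and we let
$R\subset I\times J$ be a rectangle on which the new $G$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $F$ is not trivial on any open set.
In the notation of Proposition \ref{p:planes}, put
$$
H(u,p,q)=W_{-u}G(p,q)=G\times(G_p-uG_q)\times(G_{pp}-2uG_{pq}+u^2G_{qq}).
$$
For each $q$, this is a polynomial in $(u,p)$, of degree at most three in $u$.

Suppose that $H\equiv 0$ on $I\times R$.
By Lemma \ref{l:flat}, there is a vector $o\ne 0$ such that $G(p,q)\cdot o=0$
for an open set of pairs $(p,q)$.
Let $U'$ be the part of $U$ in the strip $I\times\R$.
For these pairs, the plane orthogonal to $G(p,q)$ passes through $[o]$, and it
contains $F(U'\cap L_{p,q})$ by \eqref{e:inc}.
Thus $F|_{U'}$ is co-trivial.

Otherwise, $H\ne 0$ near some point $(u_0,p_0,q_0)\in I\times R$ with $u_0\ne 0$.
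For fixed $u$, the vector $f(u,pu+q)$ is constant along the lines of slope $-u$
in the $(p,q)$-plane, and it is orthogonal to $G$ by \eqref{e:inc}.
Applying (B) to $G$, we obtain
\begin{equation}
\label{e:main}
F(u,pu+q)=[H(u,p,q)]\qquad\text{near }(u_0,p_0,q_0).
\end{equation}
Setting $q=q_0$ gives
$$
F(u,v)=\Big[H\Big(u,\frac{v-q_0}{u},q_0\Big)\Big]
$$
on a neighborhood $U'$ of the point $(u_0,p_0u_0+q_0)$.
Thus $F|_{U'}$ is rational.

Represent $F|_{U'}$ by four forms of degree $d$ with no common factor.
They have finitely many common zeros in $\CP^2$.
Choose $(p,q)$ close to $(p_0,q_0)$ so that the complex projective line
$L_{p,q}$ avoids these zeros.
The restrictions of the forms to $L_{p,q}$ still have no common factor, so they
define a rational map of degree exactly $d$ on this line.
By \eqref{e:main}, for $u$ near $u_0$, this map equals $u\mapsto[H(u,p,q)]$,
which has degree at most three.
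Therefore $d\le 3$.
\end{proof}

\begin{thebibliography}{9999}

\bibitem[BER]{BER}
M.S. Baouendi, P. Ebenfelt, L.P. Rothschild,
{\em Algebraicity of holomorphic mappings between real algebraic sets in
$\mathbb{C}^n$}, Acta Math. \textbf{177} (1996), 225--273

\bibitem[Fa]{Fa}
J.J. Faran, {\em Maps from the two-ball to the three-ball},
Invent. Math. \textbf{68} (1982), 441--475

\bibitem[Fo]{Fo}
F. Forstneri\v{c},
{\em Extending proper holomorphic mappings of positive codimension},
Invent. Math. \textbf{95} (1989), 31--61

\bibitem[L]{L}
J. Lebl,
{\em Normal forms, Hermitian operators, and CR maps of spheres and
hyperquadrics}, arXiv:0906.0325

\bibitem[Me]{Me}
F. Meylan,
{\em Degree of a holomorphic map between unit spheres from $\mathbb{C}^2$ to
$\mathbb{C}^n$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1023--1030

\bibitem[PT]{PT}
V. Petrushchenko, V. Timorin, {\em On maps taking lines to plane curves},
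Arnold Math. J. \textbf{2} (2016), 1--20

\bibitem[R]{R}
M. Reiter,
{\em Classification of holomorphic mappings of hyperquadrics from
$\mathbb{C}^2$ to $\mathbb{C}^3$}, arXiv:1409.5968

\bibitem[T]{T}
V. Timorin,
{\em Planarizations and maps taking lines to linear webs of conics},
arXiv:1108.1612

\end{thebibliography}
\end{document}
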